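\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A volume barrier for the constrained Willmore flow]{A note on the enclosed volume and finite time singularities of the constrained Willmore flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Blatt's theorem on finite time singularities for the gradient flow of the Willmore energy plus $\lambda_1$ times the area plus $\lambda_2$ times the signed volume. The separate cases and continuity arguments of the original are replaced by one step: we stop the flow when the volume first reaches a suitable level.

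Above the energy $8\pi$ the original argument uses a theorem on eversions that concerns only spheres. We also supply the missing case of positive genus, with a better energy threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:Int}

Helfrich's model of lipid bilayers \cite{Helfrich} assigns to an immersion $f:\Sigma\to\R^3$ of a closed connected surface, when there is no spontaneous curvature, the energy
$$
 E(f)=W(f)+\lambda_1\mu(f)+\lambda_2\vol(f).
$$
Here $\mu(f)$ is the area, and
$$
 W(f)=\int_\Sigma H^2\,d\mu_f,\qquad \vol(f)=\frac13\int_\Sigma\langle f,\nu\rangle\,d\mu_f
$$
are the Willmore energy and the signed volume, with $H=\frac12(\kappa_1+\kappa_2)$. If $\lambda_2\neq0$, then $\Sigma$ is oriented and $\nu$ is the corresponding unit normal.

The \emph{constrained Willmore flow} is the equation
\begin{equation}\label{eq:Flow}
 \partial_tf=-\nabla_{L^2}E(f).
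\end{equation}
Every smooth immersion $f_0$ is the initial value of a unique maximal smooth solution $f_t$, $t\in[0,T)$, see \cite{MM}. A \emph{singularity in finite time} means that $T<\infty$. We do not need the explicit form of the gradient. It is normal and represents the first variation of $E$, so that
\begin{equation}\label{eq:En}
 \frac d{dt}E(f_t)=-\|\partial_tf\|_{L^2(\mu_{f_t})}^2 .
\end{equation}

For $\lambda_2\ne0$ put
$$
 \varepsilon_1=\frac{16\pi\lambda_1^2}{\lambda_2^2},\qquad \varepsilon_2=\frac{16\pi\lambda_1^3}{3\lambda_2^2}.
$$
The following result contains the main theorem of Blatt \cite[Theorem 1.2]{Blatt}.

\begin{theorem}\label{thm:Main}
Let $\lambda_1>0$ and let $\Sigma$ have any genus. Then $T<\infty$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\lambda_2=0$.
\item $\lambda_2\neq0$, $\mu(f_0)<\varepsilon_1$ and $E(f_0)<4\pi+\varepsilon_2$.
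\item $\lambda_2>0$, $f_0$ is an embedding with $\vol(f_0)>0$, and
$$E(f_0)<8\pi+\min\{\varepsilon_2,8\pi\}.$$
\end{enumerate}
If $\Sigma$ has positive genus, the bound in (iii) can be relaxed to $E(f_0)<8\pi+\varepsilon_2$.
\end{theorem}

We keep two ideas of Blatt: testing the flow with dilations, and using the energy needed to turn a surface inside out. The simplification lies in the quantity we control. Blatt bounds the area, which can only be done at times when the volume has the unfavourable sign. We bound the volume itself. Its sign then plays no role, and a single stopping time serves for both (ii) and (iii).

Section \ref{sec:Rev} reviews the earlier work and states the results we quote. Section \ref{sec:Exi} contains the short proof. It covers every case of Theorem \ref{thm:Main} that the argument of \cite{Blatt} reaches. Section \ref{sec:Gen} treats (iii) for positive genus and energy above $8\pi$. We know of no earlier proof of this case, and ours takes additional work, including the theorem of Marques and Neves. Section \ref{sec:Gyr} derives two geometric estimates from one integration by parts. The blowup analysis in \cite[Section 4]{Blatt}, which takes $T<\infty$ as its input, is not revisited.

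\section{Review of earlier results}\label{sec:Rev}

McCoy and Wheeler \cite{MW} proved that for $\lambda_1>0$ and $\lambda_2\ge0$ surfaces with positive volume and energy close to $4\pi$ shrink to round points in finite time. Blatt replaced their curvature estimates by a scaling argument, which Schlierf \cite{Schlierf} later adapted to negative spontaneous curvature. The proof in \cite{Blatt} consists of three theorems, arranged by the sign of $\lambda_2$ and the size of the energy. The last of them requires a continuity argument on the set of times with negative volume.

An \emph{eversion} is a smooth family of immersions $f_t$, $t\in[0,1]$, such that $f_0$ and $f_1$ are embeddings and $\vol(f_0)>0>\vol(f_1)$. It has a double, triple or quadruple point if some $f_t$ maps two, three or four points to the same point. We quote three results.

\begin{theorem}[Isoperimetric inequality \cite{Rado}]\label{thm:Iso}
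Every immersed closed oriented surface in $\R^3$ satisfies $36\pi\vol(f)^2\le\mu(f)^3$.
\end{theorem}

\begin{theorem}[Max and Banchoff \cite{MB}]\label{thm:MB}
Every eversion of $\mathbb S^2$ has a quadruple point.
\end{theorem}

It makes no difference whether the two ends are required to be round, since every embedded sphere is isotopic to a standard one.

\begin{theorem}[Marques and Neves \cite{MN}]\label{thm:MN}
Every embedded closed surface of positive genus in $\R^3$ satisfies $W\ge2\pi^2$.
\end{theorem}

In \cite[Theorem 3.4]{Blatt} (we refer to the arXiv version), Theorem \ref{thm:MB} is applied to an arbitrary $\Sigma$. However, it is a statement about spheres, and its proof shows that a generic eversion has an odd number of quadruple points. By Nowik's formula \cite{Nowik}, this number is even for a generic eversion that takes a torus of revolution to its reflection in the equatorial plane. This is why positive genus needs its own argument.

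\section{Existence of finite time singularities -- an approach based on the volume}\label{sec:Exi}

Let $\bar f$ be the centre of mass of $f$, and let $\varrho$ be its radius of gyration,
$$
 \varrho^2=\frac1{\mu(f)}\int_\Sigma|f-\bar f|^2\,d\mu_f .
$$
We use the inequality of Li and Yau \cite{LY},
\begin{equation}\label{eq:LY}
 4\pi\,\#f^{-1}(p)\le W(f)\qquad\text{for all }p\in\R^3,
\end{equation}
and the estimate
\begin{equation}\label{eq:Gyr}
 \varrho^2\le\frac{7}{32\pi^2}\,\mu\,(3W-8\pi)\le\frac{\mu W}{\pi^2}.
\end{equation}
Both are proved in Section \ref{sec:Gyr}. The constants in \eqref{eq:Gyr} matter only in Section \ref{sec:Gen}. To get $T<\infty$ in the present section, the diameter bound of Simon \cite{Simon} and Topping \cite{Topping} would do equally well.

For $\lambda_2\ne0$ define $\sigma=\sigma(f)\ge0$ and the function $\psi$ by
$$
 2\varepsilon_2\sigma^3=\max\{-\lambda_2\vol(f),0\},\qquad \psi(s)=\varepsilon_2(3s^2-2s^3).
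$$
For $\lambda_2=0$ put $\sigma=0$ and $\psi=0$. Then $\sigma$ is continuous along the flow. For $\lambda_2\ne0$, the function $\psi$ increases from $0$ to $\varepsilon_2$ on $[0,1]$, and $R=2\lambda_1/|\lambda_2|$ satisfies
$$
 \varepsilon_1=4\pi R^2,\qquad 2\varepsilon_2=|\lambda_2|\,\tfrac43\pi R^3,\qquad 3\varepsilon_2=\lambda_1\varepsilon_1 .
$$
So if $\sigma>0$, then $|\vol(f)|$ is the volume of a ball of radius $\sigma R$, and Theorem \ref{thm:Iso} gives $\mu\ge\varepsilon_1\sigma^2$. Hence in all cases
\begin{equation}\label{eq:Two}
 E\ge W+\psi(\sigma),\qquad P:=2\lambda_1\mu+3\lambda_2\vol\ge2\lambda_1(1-\sigma)\mu .
\end{equation}
Moreover $W<E$ whenever $\sigma<1$.

\begin{proposition}\label{prop:Life}
If $\sigma(f_t)\le s<1$ for all $t\in[0,T)$, then
$$
 T\le\frac{E(f_0)^2-(4\pi)^2}{8\pi^2\lambda_1^2(1-s)^2}.
$$
\end{proposition}

\begin{proof}
As in \cite{Blatt}, differentiate $E(\alpha(f-\bar f))$ at $\alpha=1$. Since $W$ is scale invariant,
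\begin{equation}\label{eq:Scal}
 -\int_\Sigma\langle\partial_tf,f-\bar f\rangle\,d\mu_f=P .
\end{equation}
By \eqref{eq:Two}, the Cauchy--Schwarz inequality and \eqref{eq:Gyr},
$$
 2\lambda_1(1-s)\mu\le\|\partial_tf\|_{L^2}\,\sqrt\mu\,\varrho\le\frac1\pi\|\partial_tf\|_{L^2}\,\mu\sqrt W .
$$
As $4\pi\le W\le E$, equation \eqref{eq:En} gives $\frac d{dt}E^2\le-8\pi^2\lambda_1^2(1-s)^2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}, first part]
Case (i) is Proposition \ref{prop:Life} with $s=0$.

In case (ii) we have $\sigma(f_0)^2\le\mu(f_0)/\varepsilon_1<1$, and in case (iii) we have $\sigma(f_0)=0$. Suppose that $T=\infty$. By Proposition \ref{prop:Life}, for each $s\in(\sigma(f_0),1)$ there is a first time $t_s$ with $\sigma(f_{t_s})=s$. By \eqref{eq:En} and \eqref{eq:Two},
\begin{equation}\label{eq:Stop}
 W(f_t)<E(f_0)\quad\text{for }t\le t_s,\qquad W(f_{t_s})\le E(f_0)-\psi(s).
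\end{equation}
Take $s$ close to $1$, so that $\psi(s)$ is close to $\varepsilon_2$.

In case (ii) we get $W(f_{t_s})<4\pi$, which contradicts \eqref{eq:LY}.

In case (iii), the bound $E(f_0)<8\pi+\varepsilon_2$ gives $W(f_{t_s})<8\pi$. So $f_{t_s}$ is an embedding with negative volume, and
\begin{equation}\label{eq:Ev}
 (f_t)_{t\in[0,t_s]}\text{ is an eversion.}
\end{equation}
If $\Sigma=\mathbb S^2$, it has a quadruple point. Then \eqref{eq:LY} and \eqref{eq:Stop} give $E(f_0)>16\pi$, a contradiction. For any genus it has a double point, because the volume vanishes at some time, and so $E(f_0)>8\pi$.

This proves the theorem except when $\Sigma$ has positive genus and $8\pi<E(f_0)<8\pi+\varepsilon_2$ in case (iii).
\end{proof}

\begin{remark}
The theorem also holds for disconnected $\Sigma$. Case (i) is clear. In case (iii), the inequalities $W\ge8\pi$ and $\vol>0$ force $\mu(f_0)<\varepsilon_1$, as is assumed in (ii). In both cases every component therefore has $\sigma<1$ and energy at least $4\pi$. Hence every component satisfies (ii).
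\end{remark}

\section{Surfaces of positive genus}\label{sec:Gen}

In place of Theorem \ref{thm:MB} we use the following weaker statement, which holds in every genus. We prove it at the end of this section. A finer invariant for immersed spheres without triple points is due to Seidel \cite{Seidel}.

\begin{theorem}\label{thm:Triple}
Every eversion of a closed connected oriented surface has a triple point.
\end{theorem}

A triple point forces the volume to be well short of the level $\sigma=1$. We show that covering the remaining distance dissipates more energy than the flow has left.

\begin{proof}[Proof of Theorem \ref{thm:Main}, second part]
Let $\Sigma$ have positive genus, let $\lambda_2>0$, and let $f_0$ be an embedding with $\vol(f_0)>0$ and $E(f_0)<8\pi+\varepsilon_2$. Suppose that $T=\infty$, and take $s$ close to $1$, so that \eqref{eq:Ev} holds. By Theorem \ref{thm:Triple} and \eqref{eq:LY}, there is a time before $t_s$ at which $W\ge12\pi$. At that time \eqref{eq:Two} gives
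$$
 0\le\psi(\sigma)<\varepsilon_2-4\pi .
$$
In particular $\varepsilon_2>4\pi$. Define $\tau=\tau(t)$ by
$$
 \psi(\sigma)=\varepsilon_2-4\pi(1-\tau).
$$
Then $\tau$ is negative at some time before $t_s$, while $\tau(t_s)\to1$ as $s\to1$. Let $t'$ be the last zero of $\tau$ before $t_s$. On $(t',t_s]$ both $\sigma$ and $\tau$ are smooth and lie in $(0,1)$. Since $1-\tau=\frac{\varepsilon_2}{4\pi}(1-3\sigma^2+2\sigma^3)\ge1-3\sigma^2+2\sigma^3$, we have there
\begin{equation}\label{eq:Tau}
 \tau\le3\sigma^2 .
\end{equation}

\emph{The size of the surface.} Write $\mu=q\varepsilon_1\sigma^2=4\pi R^2\sigma^2q$ with $q\ge1$. By \eqref{eq:Tau} and $\varepsilon_2>4\pi$,
$$
 8\pi+\varepsilon_2>E=W+\psi(\sigma)+3\varepsilon_2\sigma^2(q-1)\ge W+\varepsilon_2-4\pi+4\pi\tau q .
$$
Thus $3W-8\pi\le4\pi(7-3\tau q)$, and \eqref{eq:Gyr} yields
$$
 \frac{\varrho^2}{R^2}\le\frac72\,\sigma^2q\,(7-3\tau q)\le\frac{343}{24}\,\frac{\sigma^2}{\tau}.
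$$
With $c=3.8$ we conclude that
\begin{equation}\label{eq:Size}
 \frac\varrho R\le m:=\frac{c\,\sigma}{\sqrt\tau},
\end{equation}
and $m>1$ by \eqref{eq:Tau}.

\emph{The dissipation.} In a real Hilbert space one has Buzano's inequality \cite{Buzano},
$$
 2\langle\xi,a\rangle\langle\xi,b\rangle\le\big(\|a\|\|b\|+\langle a,b\rangle\big)\|\xi\|^2 .
$$
It is the Cauchy--Schwarz inequality for $b$ and the reflection of $a$ in the line $\R\xi$. We apply it in $L^2(\mu_f)$ to $\xi=\langle\partial_tf,\nu\rangle$, $a=1$ and $b=\langle f-\bar f,\nu\rangle$. Denoting time derivatives by a dot and writing $V=\vol(f_t)$, we have by \eqref{eq:Scal} and \eqref{eq:En}
$$
 \langle\xi,a\rangle=\dot V,\quad \langle\xi,b\rangle=-P,\quad \langle a,b\rangle=3V,\quad \|a\|\|b\|\le\mu\varrho,\quad \|\xi\|^2=-\dot E .
$$
Hence $-2P\dot V\le(\mu\varrho+3V)(-\dot E)$. Multiply by $\lambda_2/P$, where $\lambda_2=2\lambda_1/R$, and use \eqref{eq:Size} and \eqref{eq:Two}:
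$$
 -2\lambda_2\dot V\le\Big(1+\frac{2\lambda_1\mu}{P}\Big(\frac\varrho R-1\Big)\Big)(-\dot E)\le\frac{m-\sigma}{1-\sigma}\,(-\dot E).
$$
The definitions of $\sigma$ and $\tau$ give $4\pi\dot\tau=\frac{1-\sigma}\sigma(-\lambda_2\dot V)$. Therefore
$$
 -\dot E\ge8\pi\,\frac{\sqrt\tau}{c-\sqrt\tau}\,\dot\tau\qquad\text{on }(t',t_s].
$$

We integrate this inequality. Since $f_{t_s}$ is embedded, Theorem \ref{thm:MN} and \eqref{eq:Two} give $E(f_{t_s})\ge2\pi^2+\psi(s)$. Letting $s\to1$ and keeping three terms of the geometric series, we obtain
$$
 8\pi-2\pi^2\ge8\pi\int_0^1\frac{\sqrt\tau}{c-\sqrt\tau}\,d\tau\ge8\pi\Big(\frac2{3c}+\frac1{2c^2}+\frac2{5c^3}\Big)>1.73\,\pi .
$$
This is false, since $8-2\pi<1.72$.
\end{proof}

It remains to prove Theorem \ref{thm:Triple}. Let $Z=\R^3\times[0,1]$. A smooth family of maps $g_t:\Sigma\to\R^3$ defines a map $G(x,t)=(g_t(x),t)$ into $Z$. Its \emph{winding number} at a point $(p,t)$ outside the image is that of $g_t$ around $p$. The change of the winding number along a path is the intersection number of the path with $G$. For immersions, it drops by one across a sheet in the direction of $\nu$.

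Let $C\subset\R^3\times(0,1)$ be an embedded closed connected surface, not necessarily orientable. By Alexander duality, $H_1(Z\setminus C;\Z_2)=\Z_2$, generated by a small circle around $C$. The class of a loop is its linking number $\lk$ with $C$. Fix a vertical segment $L$ from the bottom to the top of $Z$, far from all objects under consideration. For a path $\gamma$ in $Z\setminus C$ from the bottom to the top, define $\lk\gamma$ by closing it up through the top, $L$ and the bottom.

The next lemma adapts the classical argument that the determinant of a knot is odd.

\begin{lemma}\label{lem:Link}
Suppose that $G$ misses $C$ and that its winding number $k$ on $C$ is not zero. Then each path $\gamma=G(x,\cdot)$ has $\lk\gamma=0$.
\end{lemma}

\begin{proof}
Consider the double cover of $Z\setminus C$ defined by $\lk$. Every loop in $\Sigma\times[0,1]$ can be pushed into $\Sigma\times\{0\}$, and the bottom of $Z$ is simply connected. So $G$ has two lifts $G_+$ and $G_-$, which the deck transformation exchanges.

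Let $\alpha$ be a loop based at the lower end of $L$, and let $\tilde\alpha$ be its lift starting in the copy of the bottom that contains $G_+(\cdot,0)$. The difference of intersection numbers
$$
 J(\alpha)=\tilde\alpha\cdot G_+-\tilde\alpha\cdot G_-
$$
is a homotopy invariant, and $J(\alpha\beta)=J(\alpha)+(-1)^{\lk\alpha}J(\beta)$. Assigning to $\alpha$ the map $n\mapsto J(\alpha)+(-1)^{\lk\alpha}n$ therefore defines a homomorphism from $\pi_1(Z\setminus C)$ to the isometry group of $\Z$. Its image cannot contain two different reflections. Otherwise it would be an infinite dihedral group and would map onto $\Z_2\times\Z_2$, whereas $H_1(Z\setminus C;\Z_2)=\Z_2$. So $J$ takes the same value on all loops with $\lk\alpha=1$.

Let $t_0$ and $t_1$ be the minimum and maximum of $t$ on $C$. Over each of the slabs $\{t<t_0\}$ and $\{t>t_1\}$ the cover consists of two copies of the slab. One copy meets only $G_+$ and the other only $G_-$.

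Choose a small ball that misses $G$ around a lowest point of $C$. Let $\alpha_0$ run through the lower slab into this ball, circle $C$ once inside the ball, and return the same way. The outward journey lifts to the copy of $G_+$ and contributes $k$ to $J$. The return lifts to the copy of $G_-$ and contributes $-(-k)$. Thus $J(\alpha_0)=2k$.

Let $\alpha_1$ run up $L$, do the same in the upper slab at a highest point of $C$, and return down $L$. The lift of $L$ ends in the copy of $G_+$ exactly if $\lk\gamma=0$. Thus $J(\alpha_1)=(-1)^{\lk\gamma}\,2k$. Since $J(\alpha_0)=J(\alpha_1)$ and $k\ne0$, we get $\lk\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Triple}]
Suppose that $f_t$ is an eversion without triple points. This property is stable under $C^1$-small perturbations, so we may assume that $F(x,t)=(f_t(x),t)$ meets itself transversally. Its double points then form an embedded closed surface $D\subset\R^3\times(0,1)$. Near a point of $D$ the two sheets cut out four wedges with winding numbers $j-1,j,j,j+1$. The integer $j$ is constant on each component of $D$.

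By Sard's theorem we can choose $x$ such that $\{x\}\times[0,1]$ is transversal to $F^{-1}(D)$. Follow the winding number next to $F(x,t)$, on the side opposite to $\nu$. It equals $1$ at $t=0$ and $0$ at $t=1$. It changes only when $F(x,t)\in D$, and there it switches between $j$ and $j+1$. Hence some component $C$ of $D$ with $j=0$ is met by $F(x,\cdot)$ an odd number of times.

Now let $F^\eta(y,t)=(f_t(y)+\eta\,\nu_t(y),t)$. Only two sheets pass near a point of $D$, and each is moved off itself. By compactness there is thus a $\delta>0$ such that $F^\eta$ misses $D$ for $0<|\eta|\le\delta$. For small $\delta$, the surface $C$ lies in the highest of the four displaced wedges of $F^{\delta}$, and in the lowest for $F^{-\delta}$. So $F^{\pm\delta}$ has winding number $\pm1$ on $C$. By Lemma \ref{lem:Link}, both paths $\gamma_\pm=F^{\pm\delta}(x,\cdot)$ have linking number zero with $C$.

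On the other hand, these paths and two segments in the top and bottom bound the strip $(\eta,t)\mapsto F^\eta(x,t)$, $|\eta|\le\delta$. The strip meets $C$ only where $\eta=0$. It does so transversally, by the choice of $x$, and an odd number of times. Hence $\lk\gamma_++\lk\gamma_-=1$, a contradiction.
\end{proof}

\section{The radius of gyration}\label{sec:Gyr}

We begin with a form of Simon's monotonicity formula \cite{Simon}.

\begin{lemma}\label{lem:Mon}
For all $p\in\R^3$ and $r>0$,
$$
 \pi\,\#f^{-1}(p)\le\frac{\mu_f(\{|f-p|<r\})}{r^2}+\frac14\int_\Sigma\Big(1-\frac{|f-p|^2}{r^2}\Big)_+^2H^2\,d\mu_f .
$$
\end{lemma}

\begin{proof}
Let $X=f-p$, and let $\vec H=\frac12\Delta f$ be the mean curvature vector. On $\{0<|X|<r\}$ the field $(|X|^{-2}-r^{-2})_+X$ has tangential divergence $2|X^\perp|^2|X|^{-4}-2r^{-2}$. Apply the divergence theorem on $\{|X|>\eta\}$ and let $\eta\to0$. Each preimage of $p$ contributes a boundary term $-2\pi$, so
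$$
 \pi\,\#f^{-1}(p)=\int_{\{|X|<r\}}\Big(\frac1{r^2}-\frac{|X^\perp|^2}{|X|^4}-\Big(1-\frac{|X|^2}{r^2}\Big)\frac{\langle\vec H,X^\perp\rangle}{|X|^2}\Big)d\mu_f .
$$
Completing the square gives the claim.
\end{proof}

Letting $r\to\infty$ proves \eqref{eq:LY}. For \eqref{eq:Gyr} we sum the lemma over a chain of balls, as in the diameter estimates of \cite{Simon,Topping}. To obtain our constant, we let the balls overlap and average over the ends of the chain.

\begin{proof}[Proof of \eqref{eq:Gyr}]
Write $|xy|=|f(x)-f(y)|$. Put $a=\frac{9W}{32\pi}-1$, which is positive, and $N=\lceil2a\rceil$. Given $x,y$ with $|xy|>0$, let $r=|xy|/N$. Since $\Sigma$ is connected, there are points $p_0=f(x),p_1,\dots,p_N=f(y)$ of $f(\Sigma)$ with $|p_i-f(x)|=ir$. We add up Lemma \ref{lem:Mon} for the open balls $B_r(p_i)$.

If $|xz|=(i+\theta)r$ with $0\le\theta<1$, then $f(z)$ can lie only in the balls around $p_i$ and $p_{i+1}$. The weights in front of $H^2(z)$ therefore add up to at most
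$$
 (1-\theta^2)^2+(1-(1-\theta)^2)^2=1+2\theta^2(1-\theta)^2\le\tfrac98 .
$$
If $|xz|\ge|xy|$, then $f(z)$ can lie only in the last ball. So the number of balls containing $f(z)$ is at most
$$
 n(x,y,z)=\begin{cases}2&\text{if }|xz|<|xy|,\\ 1&\text{if }|yz|<|xy|\le|xz|,\\ 0&\text{otherwise.}\end{cases}
$$
As $\pi(N+1)-\frac9{32}W=\pi(N-a)$, we obtain for all $x,y$
$$
 \pi(N-a)\,|xy|^2\le N^2\int_\Sigma n(x,y,z)\,d\mu_f(z).
$$

We have $n(x,y,z)+n(x,z,y)\le3$ if $yz$ is strictly the shortest side of the triangle, and the sum is at most $2$ otherwise. So the sum of $n$ over the six orderings of three points is at most $7$, and the integral of $n$ over $\Sigma^3$ is at most $\frac76\mu^3$. The integral of $|xy|^2$ over $\Sigma^2$ is $2\mu^2\varrho^2$. Since $0\le N-2a<1$, it follows that
$$
 \varrho^2\le\frac{7\mu}{12\pi}\,\frac{N^2}{N-a}=\frac{7\mu}{12\pi}\Big(4a+\frac{(N-2a)^2}{N-a}\Big)\le\frac{7\mu}{12\pi}(4a+1).
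$$
The last expression equals $\frac7{32\pi^2}\mu(3W-8\pi)$.
\end{proof}

\begin{remark}
The sharp bound $\diam f\le\frac1\pi\int_\Sigma|H|\,d\mu_f$ was recently proved by Topping \cite{Topping2} for embeddings and by Miura \cite{Miura} for immersions. Together with Jung's theorem it gives $\varrho^2\le\frac3{8\pi^2}\mu W$, which also suffices for \eqref{eq:Size}. Our proof does not use these results.
\end{remark}

\end{document}
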